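\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Boltzmann equation for thermal escape]{The Boltzmann equation for thermal escape from a planetary atmosphere}
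\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a gas of hard spheres in the Newtonian field of a spherical planet which emits a Maxwellian of density $n$ and is surrounded by vacuum. The steady flow is determined by the Jeans parameter $g$ and the Knudsen number $1/n$. For all $g>0$ and $n>0$ we construct a spherically symmetric solution of the nonlinear Boltzmann equation in the whole exterior domain, with finite column density and a positive escape rate. We then prove that Jeans' formula, evaluated at the exobase, gives the exact asymptotics of the escape rate as $g\to\infty$. For each $\theta<1$, solutions obeying the formula exist throughout the range $1/g\le n\le e^{\theta g}$. For small $\theta$, and in particular at fixed Knudsen number, every solution in our class obeys it. The proof combines the entropy production with the hydrostatic balance, and uses the smallness of the gain term at large velocities in place of a linearization.
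\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The loss of an atmosphere to space by thermal motion is among the oldest applications of kinetic theory. A planet cannot keep its gas in equilibrium, since the barometric Maxwellian has a positive density at infinity. Jeans \cite{J} computed the rate of loss in 1904. In its usual form, his argument assumes that the gas is in equilibrium below a certain level, the exobase, and collisionless above it. The collisionless theory was developed by Chamberlain \cite{Ch}. It leaves undetermined the population of the satellite orbits, which neither meet the exobase nor reach infinity. Fluid models in the tradition of Parker \cite{P} have predicted much larger rates than Jeans' formula, see Strobel \cite{S}.

Volkov-Johnson-Tucker-Erwin \cite{V} examined this disagreement by Monte Carlo simulation of the hard sphere Boltzmann equation. The ratio of the computed rate to the Jeans rate decreased from $1.7$ to $1.4$ as the Jeans parameter went from $6$ to $15$, which was about the limit of the method. By a formal matching argument, Gruzinov \cite[(5) and (39)]{G} predicted that the ratio tends to one at fixed Knudsen number, and that the Jeans regime extends down to Jeans parameters of order $\log(1/{\rm Kn})$.

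We know of no proof of Jeans' formula from the nonlinear Boltzmann equation, nor of the existence of the steady flow. Arkeryd-Nouri constructed stationary solutions with large data in a slab \cite{AN95,AN00} and between cylinders \cite{AN05}. These problems have no force and are posed on a bounded interval. The exterior problem of Ukai-Asano \cite{UA} is a perturbation of a uniform Maxwellian. The results with large potentials of Kim \cite{K} and Kim-Lee \cite{KL} concern the stability of the barometric Maxwellian in a periodic box or a bounded domain. In the escape problem the domain is unbounded, the collision frequency tends to zero at infinity, and the outer gas is far from any Maxwellian for all values of the parameters.

To state the problem, we take the radius of the planet, the thermal speed at its surface and the collision cross section to be one. The distribution function $F(x,v)\ge0$ solves
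\begin{equation}\label{eq}
TF:=v\cdot\nabla_xF-g\frac{x}{|x|^3}\cdot\nabla_vF=Q(F,F),\qquad r=|x|>1,\ v\in\R^3,
\end{equation}
where $g>0$ is the Jeans parameter and
\[
Q(F,F)=\iint|u|(F'F'_*-FF_*)\,d\sigma dv_*=Q^+-\nu F .
\]
Here $u=v-v_*$, $v'=\frac12(v+v_*+|u|\sigma)$, $v'_*=\frac12(v+v_*-|u|\sigma)$, and $d\sigma$ is the uniform probability on the unit sphere. We write $v_r=v\cdot x/r$, $v_\perp^2=|v|^2-v_r^2$ and $\mu=v_r/|v|$, and we look for $F=F(r,v_r,v_\perp)$. The characteristics are Kepler orbits, along which
\[
E=\frac{|v|^2}2-\frac gr,\qquad L=rv_\perp
\]
are constant. Given $n>0$, which is the inverse of the Knudsen number, the barometric Maxwellian is
\[
M=\frac{n_\infty e^{-E}}{(2\pi)^{3/2}}=\frac{n_re^{-|v|^2/2}}{(2\pi)^{3/2}},\qquad n_\infty=ne^{-g},\quad n_r=n_\infty e^{g/r}.
\]
The boundary conditions are
\begin{gather}
F=M\quad\text{for }r=1,\ v_r>0,\label{bc1}\\
F\to0\quad\text{as }t\to-\infty\text{ along almost every orbit coming from infinity}.\label{bc2}
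\end{gather}
We call \eqref{eq}, \eqref{bc1}, \eqref{bc2} the \emph{exterior problem}. We approach it through the \emph{shell problem} on $1<r<R$, in which \eqref{bc2} is replaced by $F=0$ for $r=R$, $v_r<0$. We always assume $R\ge2+g$.

A \emph{mild solution} is a function $F\ge0$ with the following two properties. First, $(1+|v|^2)F$ and $(Q^++\nu F)\one_{|v|\ge c}$ are integrable over bounded ranges of $r$ for each $c>0$. Second, $F$ is absolutely continuous along almost every orbit and satisfies the equation and the boundary conditions there. \emph{Admissible} solutions of the shell problem are mild solutions which satisfy the weak formulation and the natural momentum and entropy inequalities, see Definition \ref{def}. The escape rate per unit solid angle, which does not depend on $r$, and the column density are
\[
\Phi=r^2\int v_rF\,dv,\qquad \tau(r)=\int_r^\infty\!\!\int F(s,v)\,dvds .
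\]
Shell solutions are extended by zero for $r>R$.

Our first result gives the steady flow for all values of the parameters.

\begin{theorem}\label{th1}
Let $g>0$, $n>0$ and $Z_0=2+n+g+1/g$. There is an absolute constant $C$ for which the following holds.
\begin{itemize}
\item[(i)] For every $R\ge2+g$ the shell problem has an admissible solution, and every admissible solution satisfies
\begin{equation}\label{main1}
\tau(r)\le Z_0^C\,r^{-1/4}\quad(r\ge1),\qquad 0<\Phi\le Z_0^C\,ne^{-g}.
\end{equation}
\item[(ii)] Every sequence of admissible solutions with $R\to\infty$ has a subsequence which converges, weakly in $L^1$ over bounded ranges of $r$, to a mild solution of the exterior problem. The escape rates converge, and the limit satisfies \eqref{main1}.
\end{itemize}
\end{theorem}

For $n<e^g$ we define the exobase $r_c$ by $n_{r_c}=\min\{n,1\}$, so that $r_c=(1-g^{-1}\log^+n)^{-1}$. The Jeans rate is the outward flux of $M$ through the exobase carried by molecules with $E>0$:
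\begin{equation}\label{jeans}
\Phi_J=\frac{r_c^2n_{r_c}}{\sqrt{2\pi}}\Big(1+\frac g{r_c}\Big)e^{-g/r_c}=\frac{n_\infty}{\sqrt{2\pi}}\,(r_c^2+gr_c).
\end{equation}
Our second result shows that this formula is asymptotically exact.

\begin{theorem}\label{th2}
Fix $0<\theta<1$ and $0<\beta<1-\theta$, and let $1/g\le n\le e^{\theta g}$ and $R\ge g^2$.
\begin{itemize}
\item[(i)] Uniformly in $n$, in $R$, and in all admissible solutions with $\Phi\le e^{-\beta g}$,
\begin{equation}\label{main2}
\Phi=(1+o(1))\,\Phi_J\qquad\text{as }g\to\infty .
\end{equation}
\item[(ii)] For $g\ge g_0(\theta,\beta)$ such solutions exist. Hence the exterior problem has solutions satisfying \eqref{main2} uniformly in $n$.
\item[(iii)] There is an absolute constant $\theta_0>0$ such that for $\theta\le\theta_0$, \eqref{main2} holds for all admissible solutions, and for all their limits as $R\to\infty$, with no assumption on $\Phi$.
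\end{itemize}
\end{theorem}

\begin{remark}
For fixed $n$, part (iii) gives $\Phi\sim n(1+g)e^{-g}/\sqrt{2\pi}$, which is the prediction \cite[(39)]{G}. For $n=e^{\theta g}$ the rate is larger than this expression by the factor $1/(1-\theta)$. The range $\theta<1$ is the natural one, since the barometric profile has no exobase when $n\ge e^g$. The customary definition of the exobase, by equality of the mean free path and the scale height, changes $r_c$ by $O(\log g/g)$ and does not affect \eqref{main2}. The proof also identifies the distribution of the escaping molecules, see \eqref{dist}.
\end{remark}

\begin{remark}
We do not prove uniqueness. For $\theta_0<\theta<1$ we do not exclude further solutions whose escape rate is not exponentially small. We do not expect the exponent $1/4$ in \eqref{main1} to be optimal.
\end{remark}

We now describe the main points of the proof. The mass of the atmosphere is not prescribed, and the first task is to show that gas cannot accumulate on satellite orbits. Where the entropy production is small, the gas is either cold or has a tail of fast molecules (Lemma \ref{dich}). A cold gas falls, and a fast tail escapes. This leads to a recursive inequality for $\tau(r)$, and then to a bound which is polynomial in the total entropy production $\CD$.

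The second task is to bound $\CD$. The $H$-theorem alone gives a bound that grows like $\log R$, because a molecule scattered at radius $r$ carries away entropy of order $\log r$. We show that fast molecules are rarely scattered far from the planet. The difficulty comes from molecules near their pericenter, which may travel inside thin dense layers. It is resolved by a test function which decreases both along orbits and under collisions of such molecules. The outcome is a bound for $\CD$ that is logarithmic in the column density, and the two estimates close.

For Theorem \ref{th2} we split $F$ into a bulk, on which $F/M$ is close to one, and a remainder of small mass. The bulk is propagated from the surface to the exobase in finitely many steps. The escaping molecules do not belong to it, and their entropy production is as large as their flux. However, a fast molecule keeps all but a fraction $\delta$ of its energy in a collision with probability only $O(\delta)$. Hence their gain term is determined by the bulk.

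Several of the tools are known. Compactness from the entropy production and a lower bound is due to Arkeryd-Nouri \cite{AN95}, and the comparison of gain and loss in \eqref{elem} is used by DiPerna-Lions \cite{DL}. Zhu \cite{Z} uses the entropy production to recover $|u|$ from one of its components, as we do in Lemma \ref{iso}. The spreading of the support in Lemma \ref{dich} goes back to Carleman \cite{Car}. Separating a Maxwellian part from a fast part with a small gain term is a device of Caflisch \cite{Caf} and Arkeryd-Esposito-Pulvirenti \cite{AEP}, applied to a steady problem with a force by Duan-Liu-Yang \cite{DLY}.

Section \ref{s2} contains estimates on the collision operator, and Section \ref{s3} defines admissible solutions. The column density and the entropy outflow are estimated in Sections \ref{s4} and \ref{s5}. Theorem \ref{th1} is proved in Section \ref{s6}, and Theorem \ref{th2} in Sections \ref{s7} and \ref{s8}. The approximate solutions are constructed in the Appendix.

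\smallskip
\noindent{\it Notations.} The letters $C$, $c$ and the sign $\lesssim$ refer to absolute constants unless another dependence is stated. We set
\[
(\rho,\,j,\,m_1,\,m_2,\,P,\,P_\perp)=\int(1,\,v_r,\,|v|,\,|v|^2,\,v_r^2,\,v_\perp^2)F\,dv .
\]
With $\fe(a,b)=(a-b)\log(a/b)$, the entropy production is
\[
\fd(r,v)=\iint|u|\,\fe(F'F'_*,FF_*)\,d\sigma dv_*,\qquad D(r)=\int\fd\,dv,\qquad\CD=\int D\,r^2dr .
\]
For a collision we write $S^2=|v|^2+|v_*|^2$ and $[\vp]=\vp'+\vp'_*-\vp-\vp_*$. The measures $d\fc=|u|FF_*\,d\sigma dvdv_*$ and $d\fc'=|u|F'F'_*\,d\sigma dvdv_*$ are exchanged by reversing the collision, and $\int Q\vp\,dv=\frac12\int[\vp]\,d\fc$. The phase space measure is $d\Gamma=r^2drdv$. All functions of $v$ are symmetric about the radial axis.

\section{Basic estimates}\label{s2}

In this section $r$ is fixed, and $F\ge0$ is a function of $v$ with $\rho+m_2<\infty$. For $a,b\ge0$ and $K\ge2$ one has
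\begin{equation}\label{elem}
a\le Kb+\frac{2\fe(a,b)}{\log K},\qquad |a-b|\le\sqrt{b\,\fe(a,b)}+\fe(a,b).
\end{equation}
The second inequality follows from $\fe(a,b)\ge4(\sqrt a-\sqrt b)^2$. By Archimedes' theorem, under $d\sigma$,
\begin{equation}\label{arch}
v'_r\text{ is uniform on an interval of length }|u|,\qquad \frac{|v'-v_*|^2}{|u|^2}\text{ is uniform on }[0,1],
\end{equation}
and the same holds for $v'_*$. For fixed $v$ and $\sigma$, the map $v_*\mapsto v'$ is injective off a null set, with Jacobian $\frac18(1-\sigma\cdot u/|u|)$. Separating the directions where this is less than $|\CB|^{1/2}$, we find for every unit ball $B$ and every set $\CB\subset\R^3$ that
\begin{equation}\label{small}
\int_B\int(\one_{v'\in\CB}+\one_{v'_*\in\CB})\,d\sigma dv_*\lesssim|\CB|^{1/2}.
\end{equation}

For $W>0$ let $k(s)=s^2/\max\{W,s\}$ and
\[
p_W=\int k(|v|)F\,dv,\qquad q_W=\int\mu^2k(|v|)F\,dv,\qquad N_W=\int\min\{1,|u|/W\}\,d\fc .
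\]

\begin{lemma}\label{iso}
For $K\ge2$,
\begin{equation}\label{iso1}
N_W\lesssim K^2\frac{\rho P}W+\frac D{\log K},\qquad \rho p_W\lesssim\rho q_W+D .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\min\{1,|u|/W\}$ and $\CA=\{|u_r|<|u|/(2K)\}$. Then $\int_\CA\xi\,d\fc'=N_W/(2K)$, so \eqref{elem} gives
\[
N_W\le2\int_{\CA^c}\xi\,d\fc+\frac{4D}{\log K}\lesssim K^2\iint k(|u_r|)FF_*+\frac D{\log K}.
\]
This implies the first estimate. Now take $K=2$. Since $k(|v_r|)\le|\mu|k(|v|)$, we have $\int k(|v_r|)F\le(p_Wq_W)^{1/2}$. For half of the relative azimuths of $v$ and $v_*$ one has $|u|\ge v_\perp$, and so $\rho\int k(v_\perp)F\le2N_W$. Hence $\rho p_W\lesssim\rho(p_Wq_W)^{1/2}+D$, which gives the second estimate.
\end{proof}

The next lemma says that a truncated momentum is almost conserved.

\begin{lemma}\label{mom}
Let $\vp_W=v_r/\max\{W,|v|\}$. Then $|\int Q\vp_W\,dv|\lesssim q_W\sqrt{D/W}+D$.
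\end{lemma}

\begin{proof}
If $S\le W$, then $[\vp_W]=0$. Set $\zeta=\min\{1,|v|/W,|v_*|/W\}$. The function $\vp_W$ is bounded, $1/W$-Lipschitz, and zero at the origin. Thus $|\vp_W(v)+\vp_W(v_*)-\vp_W(v+v_*)|\lesssim\zeta$, and $|[\vp_W]|\lesssim\zeta+\zeta'$. By symmetry and \eqref{elem},
\[
\Big|\int Q\vp_W\,dv\Big|\lesssim\int_{S>W}\zeta\,d|\fc-\fc'|\lesssim\Big(D\int_{S>W}\zeta^2d\fc\Big)^{1/2}+D .
\]
If $S>W$ and $|v|\ge|v_*|$, then $|u|\lesssim k(|v|)$ and $\zeta^2\le\min\{1,k(|v_*|)/W\}$. So the last integral is at most $Cp_W\min\{\rho,p_W/W\}$. By \eqref{iso1}, either $p_W\lesssim q_W$ or $\rho p_W\lesssim D$. In both cases the integral is at most $C(q_W^2/W+D)$.
\end{proof}

\begin{lemma}\label{dich}
Let $J_W=\int_{|v|\ge W,\ \mu\ge-1/2}|v|F\,dv$. For every $\eta>0$ there is $C_\eta$, independent of $F$ and $W$, such that
\[
m_1\le\eta W\rho+C_\eta\big(\sqrt{WD}+J_W+|j|\big).
\]
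\end{lemma}

\begin{proof}
By scaling we may take $W=\rho=1$. Then
\[
m_1\le1+J_1+2\int(v_r)_-F\,dv\le3+3J_1+2|j|.
\]
If the lemma fails, there is therefore a sequence with $\eta\le m_1\le C$ and $D,J_1,j\to0$. Along a subsequence $F\,dv$ converges narrowly to an axially symmetric probability measure $\pi$, and $\fc-\fc'\to0$ in total variation by \eqref{elem}. Hence
\[
\iint\xi(v,v_*)\,d\pi d\pi_*=\iiint\xi(v',v'_*)\,d\sigma d\pi d\pi_*
\]
for continuous $\xi$ with compact support in $\{v\ne v_*\}$. It follows that the support of $\pi$ contains every sphere that has two of its points as a diameter. Applying this to the chords of such a sphere, we see that the support contains the concentric ball of $\sqrt2$ times the radius. So the support is a point or all of $\R^3$. The second case is excluded by $J_1\to0$. Thus $\pi$ is a Dirac mass at a point $v_0$ of the axis.

Let $B$ be the ball of radius $1/10$ about $v_0$, and let $\CA$ be the set of collisions with $|v-v_0|\ge2$, $v_*\in B$ and $v',v'_*\notin B$. By \eqref{arch} and \eqref{elem},
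\[
\int_{|v-v_0|\ge2}|v-v_0|F\,dv\lesssim\fc(\CA)\lesssim\fc'(\CA)+D\lesssim m_1\int_{B^c}F\,dv+D\to0 .
\]
So first moments converge. Now $j\to0$ gives $v_0=0$, and then $m_1\to0$, a contradiction.
\end{proof}

Let $\langle\cdot\rangle$ denote the average over $\sigma$ and over rotations of $v_*$ about the axis. With $\vs=1/16$ and $0<\eta<1/4$, put
\begin{equation}\label{cone}
z=\frac{2rE_+}g=\Big(\frac{r|v|^2}g-2\Big)_+,\qquad\omega=\frac{rS^2}g,\qquad\phi=\Big(\big(1-\mu_+/\eta\big)_+z^\vs-32^\vs\Big)_+ .
\end{equation}

\begin{lemma}\label{geo}
\begin{itemize}
\item[(i)] For all $v,v_*$ one has $\langle|u|\one_{|v'_r|\ge S/4}\rangle\ge\frac18\langle|u|\rangle$.
\item[(ii)] There are absolute constants $\eta,\eta_1,\omega_1,c>0$ such that $\langle|u|[\phi]\rangle\le-c\,\omega^\vs\langle|u|\rangle$ whenever $\omega\ge\omega_1$ and $|v_r|,|v_{*r}|\le\eta_1S$.
\end{itemize}
\end{lemma}

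\begin{proof}
(i) The azimuths for which the tangential parts of $v$ and $v_*$ have nonpositive inner product carry at least half of $\langle|u|\rangle$. For them $(v_r+v_{*r})^2+|u|^2\ge S^2$. By \eqref{arch}, $|v'_r|\ge\frac12|v_r+v_{*r}|+\frac14|u|\ge S/4$ with probability at least $1/4$.

(ii) As $\omega\to\infty$, the function $\omega^{-\vs}\phi(Sv)$ converges uniformly on $|v|\le1$ to the continuous function $\phi_0=(1-\mu_+/\eta)_+|v|^{2\vs}$. By compactness it suffices to show $\langle|u|[\phi_0]\rangle<0$ when $S=1$ and $v_r=v_{*r}=0$. In this case $\langle|u|\rangle\ge1/2$ and $\phi_0+\phi_{0*}\ge1$. Also $\phi_0(v')\le|v'|^{2\vs}\one_{v'_r\le0}+\one_{0<v'_r<\eta}$. We use the symmetry $\sigma_r\mapsto-\sigma_r$, the inequality $|v'|^{2\vs}+|v'_*|^{2\vs}\le2^{1-\vs}$, and \eqref{arch}. They give
\[
\langle|u|[\phi_0]\rangle\le-(1-2^{-\vs})\langle|u|\rangle+2\eta,
\]
which is negative for small $\eta$.
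\end{proof}

\section{Admissible solutions and characteristics}\label{s3}

An \emph{arc} is a maximal piece of an orbit inside the shell. The flux measure $d\lambda=r^2|v_r|\,dv=\pi\,dE\,d(L^2)$ can be regarded as a measure on arcs, and $d\Gamma=d\lambda\,dt$. We set
\[
\Sigma_0=\{r=1,\,v_r>0\},\qquad\Sigma_1=\{r=1,\,v_r<0\},\qquad\Sigma_R=\{r=R,\,v_r>0\},
\]
and $H(F)=F\log(F/M)-F+M\ge0$. In the construction we also use the equation $TF+\alpha F=Q$ with absorption $0\le\alpha\le1/R$. Unless $\alpha$ is mentioned, it is zero.

\begin{definition}\label{def}
A function $F\ge0$ on the shell, with boundary values on $\Sigma_1\cup\Sigma_R$, is an admissible solution if $\int(1+|v|^2)F\,d\Gamma<\infty$ and the following three conditions hold. The entropy inequality is
\begin{equation}\label{ent}
\frac\CD4+\int_{\Sigma_1}H(F)\,d\lambda+\int_{\Sigma_R}(H(F)-M)\,d\lambda\le\alpha\int M\,d\Gamma .
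\end{equation}
With $\Pi=\int_{\Sigma_R}v_rF\,d\lambda+\alpha Rn$, the momentum inequality is
\begin{equation}\label{hyd}
r^2P(r)+\int_r^RsP_\perp(s)\,ds\le\Pi+g\tau(r)\qquad\text{for a.e. }r .
\end{equation}
Finally, for every Lipschitz $\vp(r,v)$ with $|\vp|+|\partial_r\vp|+(1+|v|)|\nabla_v\vp|$ bounded,
\begin{equation}\label{green}
\int F(T\vp-\alpha\vp)\,d\Gamma+\frac12\int_1^R\!\!\int[\vp]\,d\fc\,r^2dr=\int_{\Sigma_1\cup\Sigma_R}F\vp\,d\lambda-\int_{\Sigma_0}M\vp\,d\lambda .
\end{equation}
\end{definition}

The collision term in \eqref{green} converges absolutely by \eqref{iso1} and \eqref{hyd}. Let $\Phi=\int_{\Sigma_R}F\,d\lambda$. For $\alpha=0$, test functions of $r$ alone give $r^2j=\Phi$. We shall use
\[
U(r)=r^2\int|v_r|F\,dv,\qquad\CX=\CD+\int_{\Sigma_R}(1+E_+)F\,d\lambda+\int_{\Sigma_1}H(F)\,d\lambda,\qquad Z=2+g+\frac1g+\CX .
\]
The choice $\vp=1$ shows that $\Phi$, $U(1)$ and $\alpha\int F\,d\Gamma$ are at most $n$. By \eqref{ent}, $\CX$ and $\int_{\Sigma_1\cup\Sigma_R}|v|^2F\,d\lambda$ are bounded by a constant depending on $g,n,R$. Since $R\ge g$, we have $E\ge-1$ on $\Sigma_R$, and $\Pi\le2\CX$ if $\alpha=0$.

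\begin{lemma}\label{mild}
An admissible solution satisfies $\int_1^R\int_{S\ge c}S\,d\fc\,dr<\infty$ for every $c>0$. It is a mild solution of $TF+\alpha F=Q$, and its values at the ends of the arcs are its boundary values.
\end{lemma}

\begin{proof}
By Lemma \ref{geo}(i) it suffices to show that $|v|Q^+$ is integrable over $\{|v|\ge c/4,\ |\mu|\ge1/4\}$. Let $\chi(|v|,\mu)$ be a cutoff equal to one on this set and supported in $\{|v|\ge c/8,\ |\mu|\ge1/8\}$. Use $\vp=\chi\min\{|v|,N\}$ in \eqref{green}. Uniformly in $N$, we have $|T\vp|\le C(1+|v|^2)$ and $\int\nu F\vp\,dv\le C(\rho+m_1)P$, with $C$ depending on $c$ and $g$. Since $P$ is bounded, $\int Q^+\vp\,d\Gamma$ stays bounded as $N\to\infty$. Thus $Q^+$ and $\nu F$ are integrable away from $v=0$. Writing \eqref{green} in the coordinates $(E,L,t)$ on $\{L>0\}$ gives the remaining assertions.
\end{proof}

Direct computation gives
\begin{equation}\label{Tmu}
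T\mu=(1-\mu^2)\frac{|v|^2-g/r}{r|v|},\qquad T\big(r(1+\mu)\big)=(1+\mu)\Big(|v|-\frac{(1-\mu)g}{r|v|}\Big)\ge(1+\mu)\frac{2E}{|v|}.
\end{equation}
So $\mu$ and $r(1+\mu)$ increase along unbound orbits, that is, those with $E>0$. We define
\[
\kappa(r)=\rho+m_1\sqrt{r/g},\qquad\CK(r)=\int_r^\infty\kappa(s)\,ds .
\]
On unbound orbits $\nu\le\rho|v|+m_1\le\kappa|v|$, and therefore
\begin{equation}\label{depth}
\nu\,dt\le\kappa\,|dr|/|\mu| .
\end{equation}
For a segment of an arc we write $\Lambda=\int\nu\,dt$ for its optical depth and $\Delta=\int\fd\,dt$. If each arc carries at most one of the segments considered, then $\int\Delta\,d\lambda\le\CD$.

\begin{lemma}\label{arc}
On a segment of almost every arc, with initial value $F_0$ and final value $F_1$, the following holds.
\begin{itemize}
\item[(i)] $e^{-\Lambda}(F_0+\int Q^+dt)\le F_1\le F_0+\int Q^+dt$.
\item[(ii)] If $F_0=0$ and $\Lambda\le\Lambda_0\le1/4$, then $F_1\le\int Q^+dt\le8\Delta/\log(1/\Lambda_0)$.
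\item[(iii)] $\sup|F-F_0|\lesssim\sqrt{\Lambda\Delta F_0}+(1+\Lambda)\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Duhamel's formula. For (ii), integrate $Q^+\le K\nu F+2\fd/\log K$ with $K=\Lambda_0^{-1/2}$, and use $\sup F\le\int Q^+dt$. For (iii), integrate $|Q|\le\sqrt{\nu F\fd}+\fd$. This gives $y\le\sqrt{\Lambda\Delta(F_0+y)}+\Delta$ for $y=\sup|F-F_0|$.
\end{proof}

\section{Shell problem: column density}\label{s4}

In this and the next section $F$ is an admissible solution. We first bound the weight of a layer by the flux at its bottom.

\begin{lemma}\label{inner}
Let $0\le\alpha\le1/R$. For $s=1$ and for almost every $s>1$, for all $r\ge s$ and all $V>0$,
\[
\tau(s)-\tau(r)\le(rZ)^C\Big(U(s)+\CD+\sqrt{V\CD}+\frac{\Pi+g\tau(s)}V+\alpha\int F\,d\Gamma\Big).
\]
\end{lemma}

\begin{proof}
Take $W=1+g+\CD$ and $y=r^2q_W=r^2\int v_r\vp_WF\,dv\le U$. We have $\partial_{v_r}\vp_W\ge W^{-1}\one_{|v|<W}$. Therefore
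\begin{equation}\label{Tphi}
r^2\int F\,T\vp_W\,dv\le rp_W-\frac gW\int_{|v|<W}F\,dv\le\Big(r+\frac g{W^2}\Big)p_W-\frac gW\rho .
\end{equation}
By \eqref{green} and Lemma \ref{mom}, $y$ is absolutely continuous on $[1,R]$ and
\[
y'+\frac gW\rho\le2rp_W+Cy\sqrt{D/W}+Cr^2D+\alpha r^2\rho .
\]
By \eqref{iso1}, either $p_W\lesssim q_W$ or $\rho p_W\lesssim D$. Together with $p_W\le V\rho+m_2/V$ this yields
\[
p_W\lesssim q_W+\sqrt{VD}+m_2/V .
\]
Moreover $\int\sqrt{D/W}\,dr\le\sqrt{\CD/W}\le1$, and \eqref{hyd} gives $\int_s^rt\,m_2(t)\,dt\le(1+\log r)(\Pi+g\tau(s))$. Gronwall's inequality, whose factor is at most $Cr^C$, completes the proof.
\end{proof}

The next lemma excludes an accumulation of gas far from the planet.

\begin{lemma}\label{outer}
Let $r\ge8$ and suppose $\delta:=\CX/\sqrt{gr}\le1$. Then, for every $\eta>0$,
\[
\tau(r)\le\tau(2r)+(\eta+C_\eta\sqrt\delta)\,\tau(r/8)+C_\eta(1+\CX/g)\sqrt\delta .
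\]
\end{lemma}

\begin{proof}
We denote the radial variable by $s$. Set $I=[r/2,4r]$, $W^2=8g/r$ and $\bar\tau=\tau(r/8)$.

\smallskip
\noindent\underline{\it Step 1. Cold gas falls.} Let $0\le\chi\le1$ equal one on $[r,2r]$, be supported in $I$, and satisfy $|\chi'|\lesssim1/r$. Use $\chi\vp_W$ in \eqref{green}; the boundary term is nonnegative. By \eqref{hyd}, $s^2q_W\le(\Pi+g\bar\tau)/W$ on $I$, and $\int_I\sqrt{D/W}\,ds\lesssim\sqrt\delta$. We apply \eqref{Tphi} and Lemma \ref{mom} and divide by $g/W=rW/8$. This gives
\[
\tau(r)-\tau(2r)\lesssim\frac1W\int_Im_1\,ds+(\Pi/g+\bar\tau)\sqrt\delta+\delta .
\]
By Lemma \ref{dich} and $j=\Phi/s^2$,
\[
\frac1W\int_Im_1\,ds\le\eta\bar\tau+C_\eta\Big(\sqrt\delta+\frac1W\int_IJ_W\,ds\Big).
\]

\noindent\underline{\it Step 2. Fast molecules escape.} Let $\zeta_{a,b}$ be the continuous function which is $0$ below $a$, $1$ above $b$, and affine in between. Take
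\[
\vp=\zeta_{1,2}(rE/g)\ \zeta_{-3/4,-1/2}(\mu)\ \zeta_{1/4,8}\big(s(1+\mu)/r\big).
\]
It vanishes for $s\le r/8$. On its support $|v|\ge W/2$, and the last factor varies there only for $s\le32r$. Hence $\vp$ is $C/W$-Lipschitz in $v$, and $|[\vp]|\lesssim\min\{1,|u|/W\}$. By \eqref{Tmu}, $T\vp\ge0$ everywhere. If $s\in I$, $|v|\ge W$ and $\mu\ge-1/2$, then $E\ge|v|^2/4\ge2g/r$, and so $T\vp\gtrsim|v|/r$. Thus \eqref{green}, \eqref{elem}, \eqref{iso1} and \eqref{hyd} give
\[
r\int_IJ_W\,ds\lesssim\Phi+\CD+\Big(\CD\int_{r/8}^\infty N_W\,s^2ds\Big)^{1/2}\lesssim\CX+\Big(\frac{\CX\bar\tau(\Pi+g\bar\tau)}W\Big)^{1/2}.
\]
After division by $rW$ the right side is at most $C\delta+C(\Pi/g+\bar\tau)\sqrt\delta$. We insert this in Step 1 and rename $\eta$.
\end{proof}

\begin{proposition}\label{col}
Let $A(s)=\sup_{r\ge s}r^{1/4}\tau(r)$. There is $C_0$ such that, with $r_*=\max\{8s,C_0\CX^2/g\}$, for $s=1$ and almost every $s>1$,
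\begin{gather}
A(s)\lesssim r_*^{1/4}\big(\tau(s)-\tau(2r_*)\big)+(1+\CX/g)\,\CX^{1/2}g^{-1/4},\label{A1}\\
A(s)\le(sZ)^C(1+U(s)),\label{A2}\\
\CK(r)\lesssim(A(s)+\CX/g)\,r^{-1/8}\qquad(r\ge s).\label{A3}
\end{gather}
\end{proposition}

\begin{proof}
Note that $A(s)<\infty$. Choose $\eta$ small and then $C_0$ large, so that for $r\ge r_*$ we have $\delta\le1$ and $2^{-1/4}+8^{1/4}(\eta+C_\eta\sqrt\delta)\le0.9$. For these $r$, Lemma \ref{outer} bounds $r^{1/4}\tau(r)$ by $0.9A(s)$ plus a multiple of the last term in \eqref{A1}. For $s\le r\le r_*$ we have $r^{1/4}\tau(r)\le r_*^{1/4}(\tau(s)-\tau(2r_*))+2^{-1/4}A(s)$. This proves \eqref{A1}.

Lemma \ref{inner} with $V=(1+A(s))^{2/3}$ now gives $A(s)\le(sZ)^C(U(s)+(1+A(s))^{1/3})$, which implies \eqref{A2}. Finally, by \eqref{hyd} and the Cauchy-Schwarz inequality,
\[
\int_r^{2r}\kappa\,ds\lesssim\big(\tau(r)(\Pi/g+\tau(r))\big)^{1/2}.
\]
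Summation over dyadic intervals gives \eqref{A3}.
\end{proof}

\section{Shell problem: entropy outflow}\label{s5}

For a state on $\Sigma_R$, let $r_p$ be the pericenter of its complete Kepler orbit, so that $L^2=2r_p^2E+2gr_p$. Since $E\ge-1$ on $\Sigma_R$,
\begin{equation}\label{vol}
\int_{\Sigma_R\cap\{r_p\le r\}}Me^{E_+/2}\,d\lambda\lesssim n_\infty(r^2+gr).
\end{equation}
The next proposition says that orbits with a large pericenter can be left out of the entropy balance.

\begin{proposition}\label{far}
There are absolute constants $\eps_0$ and $N$ with the following property. Let $1<r_0\le r_1$ and $Y=r_0+g+1/g$. Suppose that $0<a\le\min\{\eps_0r_0,\,Y^{-N}r_1\}$ and
\begin{equation}\label{hyp}
\CK(r)\le(a/r)^{1/8}\quad(r\ge r_0),\qquad\int_{r_0}^\infty\frac{\kappa(s)\,ds}{\sqrt{1-r_0/s}}\le1 .
\end{equation}
Then there is a function $G>0$ on $\Sigma_R$ with $G=Me^{E_+/2}$ for $r_p\le r_1$ and $\int_{r_p>r_1}G\,d\lambda\le n_\infty$, such that for every bounded function $\xi$,
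\begin{equation}\label{dual}
\frac\CX8+\int_{\Sigma_R}\xi F\,d\lambda\le\int_{\Sigma_R}e^{1+\xi}G\,d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
\underline{\it Step 1. Collisions of fast molecules.} In the notation \eqref{cone}, we claim that
\begin{equation}\label{T}
\CT:=\int_{r>r_0}\int_{\omega\ge34}\omega^\vs\,d\fc\,r^2dr\lesssim Y\CX .
\end{equation}
By Lemma \ref{mild}, $\CT$ is finite. Since $z(v')\ge32$ implies $\omega\ge z(v')+2$,
\begin{equation}\label{gain}
\int_{r>r_0,\ z\ge32}z^\vs Q^+d\Gamma\le\CT .
\end{equation}

We have $Tz=z\mu|v|/r$, and $T\mu\ge(1-\mu^2)|v|/(2r)$ for $E>0$. Since $\eta<1/4$, it follows that $T\phi\le0$. On an unbound orbit which crosses $r_0$ outwards, $r|v|^2$ increases afterwards, so that $1-\mu^2=L^2/(r|v|)^2\le r_0/r$. By \eqref{depth} and \eqref{hyp}, the optical depth of its remaining part is at most one. We integrate $T(F\phi)\le Q\phi$ over $r>r_0$ and use Lemma \ref{arc}(i) to get
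\[
-\int_{r>r_0}Q\phi\,d\Gamma\le\int_{r=r_0,\ v_r>0}F\phi\,d\lambda\le e\int_{\Sigma_R}(2r_0E_+/g)^\vs F\,d\lambda\lesssim Y\CX .
\]
We may assume $\omega_1\ge34/\eta_1^2$ in Lemma \ref{geo}. Let $\CT_1$ be the part of $\CT$ with $\omega\le\omega_1$, and $\CT_2$ the part with $\omega>\omega_1$ and $|v_r|\ge\eta_1S$. We have $[\phi]=0$ for $\omega<34$, and $[\phi]\le2\omega^\vs$ always. So Lemma \ref{geo}(ii) gives
\begin{equation}\label{T12}
\CT\lesssim Y\CX+\CT_1+\CT_2 .
\end{equation}

By Lemma \ref{geo}(i), $\CT_1$ is bounded by a multiple of the integral of $Q^+$ over $\{r>r_0,\ E>0,\ |\mu|\ge1/4\}$. On each arc, the part of this set with $\mu\ge1/4$ is a final segment ending on $\Sigma_R$. The part with $\mu\le-1/4$ is an initial segment starting from $F=0$. Both have optical depth at most $4\CK(r_0)\le1/4$ if $\eps_0$ is small. Lemma \ref{arc}(i) and (ii) give $\CT_1\lesssim\Phi+\CD$.

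In $\CT_2$ the molecule $v$ has $|\mu|\ge\eta_1$, $z\ge32$ and $z\gtrsim\omega$. Hence
\[
\CT_2\lesssim\int_{r_0}^\infty\kappa(r)\,(I_+(r)+I_-(r))\,dr,\qquad I_\pm(r)=r^2\int_{\pm\mu\ge\eta_1,\ z\ge32}|v_r|z^\vs F\,dv .
\]
Lemma \ref{arc}(i) gives $I_+(r)\lesssim(r/g)^\vs\CX$. An inward moving state lies on an arc which started from $F=0$ and along which $z$ has been decreasing. So $I_-(r)\le\CT$ by \eqref{gain}. Since $\vs<1/8$, \eqref{hyp} yields $\CT_2\lesssim Y\CX+\eps_0^{1/8}\CT$. For small $\eps_0$, \eqref{T} now follows from \eqref{T12}.

\smallskip
\noindent\underline{\it Step 2. Choice of $G$.} We set $G=Me^{E_+/2-\psi}$, with $\psi=0$ for $r_p\le r_1$. For $k\ge0$ let
\[
\varrho_k=2^kr_1,\qquad y_k=\varrho_k/a\ge2^kY^N,\qquad E_k=g\,y_k^\eps/\varrho_k,\qquad\eps=10^{-4}.
\]
Note that $\varrho_k\le Yy_k$. The arcs ending on $\Sigma_R$ with $\varrho_k<r_p\le2\varrho_k$ start from $F=0$ at $r=R$. We divide them into three classes.

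\emph{Case 1: $E>E_k$.} We put $\psi=3\log y_k$. By \eqref{vol}, the integral of $G$ over this class is at most $Cn_\infty Y^2/y_k$. Along these arcs $z\ge2y_k^\eps\ge32$ if $N$ is large. By Lemma \ref{arc}(i), \eqref{gain} and \eqref{T}, the integral of $\psi F$ is at most $CY\CX y_k^{-\eps\vs}\log y_k$.

The remaining arcs have $|E|\le E_k$, $|v|^2\le4E_k$ and $L^2\le16\varrho_k^2E_k$. Their $\lambda$-measure is at most $C\varrho_k^2E_k^2=Cg^2y_k^{2\eps}$. At radius $r$ they fill a set of velocities of volume at most $C\varrho_k^2E_k^{3/2}/r^2$, on which $\nu\lesssim\kappa\sqrt{E_k}$. Hence their optical depths satisfy
\[
\int\Lambda\,d\lambda\lesssim\varrho_k^2E_k^2\,\CK(\varrho_k)\le g^2y_k^{2\eps-1/8}.
\]

\emph{Case 2: $E\le E_k$ and $\Lambda>y_k^{-1/16}$.} We put $\psi=0$. By Chebyshev's inequality the integral of $G$ is at most $Cn_\infty g^2y_k^{2\eps-1/16}$.

\emph{Case 3: $E\le E_k$ and $\Lambda\le y_k^{-1/16}$.} We put $\psi=3\eps\log y_k$. The integral of $G$ is at most $Cn_\infty g^2y_k^{-\eps}$. By Lemma \ref{arc}(ii), $\psi F\le384\eps\Delta\le\Delta/16$ on $\Sigma_R$.

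Summing over $k$ and taking $N$ large, we obtain $\int_{r_p>r_1}G\,d\lambda\le n_\infty$ and $\int_{\Sigma_R}\psi F\,d\lambda\le\CX/8$.

\smallskip
\noindent\underline{\it Step 3. The entropy balance.} For any $\tilde G>0$ one has $M-H(F)\le\tilde G+F\log(M/\tilde G)$. With $\tilde G=e^{1+\xi}G$ this reads
\[
M-H(F)\le e^{1+\xi}G+F\big(\psi-1-\xi-\tfrac12E_+\big).
\]
Substitution in \eqref{ent} gives \eqref{dual}.
\end{proof}

The second condition in \eqref{hyp} is arranged by averaging. By Fubini's theorem, for $\varrho\ge1$ and $0<h\le\varrho$ there is $r_0\in(\varrho,\varrho+h)$ with
\begin{equation}\label{avg}
\int_{r_0}^\infty\frac{\kappa(s)\,ds}{\sqrt{1-r_0/s}}\lesssim\frac\varrho h\,\CK(\varrho).
\end{equation}

\begin{proposition}\label{unif}
Every admissible solution satisfies \eqref{main1}, as well as
\begin{equation}\label{unif1}
\CK(r)\le Z_0^Cr^{-1/8},\qquad\CX\le Z_0^Cn_\infty,\qquad\CX\lesssim\Phi\log Z_0+(1+g)n_\infty .
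\end{equation}
Moreover $\Phi$ has a positive lower bound depending only on $g$ and $n$.
\end{proposition}

\begin{proof}
Let $Z_1=Z_0+\CX$. By Proposition \ref{col} with $s=1$, we have $A(1)\le Z_1^C$ and $\CK(r)\le(a/r)^{1/8}$ with $a=Z_1^C$. Using \eqref{avg} with $h=\varrho$ a large multiple of $a$, we can apply Proposition \ref{far} with $r_1\le Z_1^C$. The choice $\xi=-2\log r_1$ and \eqref{vol} give
\[
\CX\lesssim\Phi\log Z_1+(1+g)n_\infty\lesssim n\log(Z_0+\CX).
\]
Hence $Z_1\le Z_0^C$. The choice $\xi=0$ now gives $\CX\le Z_0^Cn_\infty$, and all upper bounds follow. Finally, arcs leaving $\Sigma_0$ with $E>0$ and $\mu\ge1/2$ have $\Lambda\le2\CK(1)$. Lemma \ref{arc}(i) gives the lower bound on $\Phi$.
\end{proof}

\section{Exterior problem: existence}\label{s6}

\begin{lemma}\label{equi}
Let $F$ be admissible with $0\le\alpha\le1/R$, and let $1<R'\le R$ and $V>0$. Then for all $K\ge2$,
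\[
F\le C\Big(K+\frac\fd{\log K}\Big)\qquad\text{a.e. on }\{r<R',\ |v|\le V\},
\]
where $C$ depends only on $g,n,R',V$ and on upper bounds for $\tau(1)$ and $\Pi$.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball centered at the outward radial velocity of size $V+2R'+2$. For $r<R'$ and $v_*\in B$, the backward orbit reaches $\Sigma_0$ with bounded speed and with radial velocity at least one. By \eqref{hyd} its optical depth is bounded, so $F_*\ge c>0$.

For $|v|\le V$ we have $|u|\ge1$. By \eqref{arch}, $|v'_r|$ and $|v'_{*r}|$ both exceed $1/20$ with probability at least $4/5$. The set $\{|v_r|\ge1/20,\ F>\ell\}$ has measure at most $400P/\ell$, and $P$ is bounded. By \eqref{small} we can fix $\ell$ so that $F',F'_*\le\ell$ for at least half of the pairs $(v_*,\sigma)$ with $v_*\in B$. For these, $cF\le K\ell^2+2\fe(F'F'_*,FF_*)/\log K$. Integration over these pairs proves the lemma.
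\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We start from the solutions of Lemma \ref{approx}, in which $Q$ is evaluated at $\tilde F=\min\{F,kM\}$. We let $k\to\infty$, then $\alpha\to0$, and then $R\to\infty$.

\smallskip
\noindent\underline{\it Step 1. Bounds.} In each of the three limits, $\tau(1)$, $\Pi$ and $\CX$ are bounded, and the sequence is equi-integrable on bounded sets. For $k\to\infty$ this follows from $\alpha\int F\,d\Gamma\le n$ and \eqref{entk}. That inequality also gives $\int(F-\tilde F)\,d\Gamma\to0$. For $\alpha\to0$, the bounds on $\CX$ and $\Pi$ follow from \eqref{ent}. The bound on $\tau(1)$ follows from Lemma \ref{inner} with $s=1$, $r=R$ and $V$ large. For $R\to\infty$ we use Proposition \ref{unif}. In the last two limits Lemma \ref{equi} gives the equi-integrability.

\smallskip
\noindent\underline{\it Step 2. Passage to the limit.} We work on a bounded range of $r$. By \eqref{hyd}, a subsequence $F_i$ converges weakly to some $F$ in $L^1((1+|v|)d\Gamma)$. By the entropy bound, the boundary values converge weakly in $L^1((1+|v|)d\lambda)$ on $\Sigma_1$, and on $\Sigma_R$ when $R$ is fixed.

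For $\psi\in C_c^\infty(\{v_r\ne0\})$, the test functions $\chi(r)\psi(v)/v_r$ and \eqref{iso1} show that $\int F_i\psi\,dv$ is bounded in $W^{1,1}$. So these averages converge strongly in $L^1$. By weak compactness the same holds for every continuous $\psi$ of at most linear growth. Along a further subsequence, $(1+|v|)F_i(r,v)\,dv$ therefore converges narrowly for almost every $r$, and so do $\fc_i$ and $\fc_i'$. In the first limit the same is true for $\tilde F_i$.

Thus $\int[\vp]\,d\fc_i\to\int[\vp]\,d\fc$ for almost every $r$. These functions are equi-integrable in $r$, because \eqref{iso1} bounds them by $C(K^2\rho_i+D_i/\log K)$ for every $K\ge2$. So \eqref{green} passes to the limit. The inequalities \eqref{ent} and \eqref{hyd} pass to the limit by Fatou's lemma and lower semicontinuity. Here we use that $\fe$ is convex and homogeneous of degree one, and that the convex functions $H_k$ of Lemma \ref{approx} increase to $H$. Together with Proposition \ref{unif}, this proves (i).

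\smallskip
\noindent\underline{\it Step 3. The condition at infinity.} The limit as $R\to\infty$ satisfies \eqref{green} for test functions which vanish for large $r$, and its radial pressure $P$ is bounded. The proof of Lemma \ref{mild}, with a cutoff in $r$, shows that it satisfies \eqref{eq} and \eqref{bc1} in the mild sense. The fluxes $r^2j$ converge, and the bounds on $\tau$, $\CK$ and $\Phi$ are preserved.

By Lemma \ref{arc}(ii) and \eqref{unif1}, for large $r$ the shell solutions satisfy
\[
r^2\int_{E>0,\ \mu\le-1/4}|v_r|F\,dv\le\frac{C(g,n)}{\log r}.
\]
So does the limit, for almost every such $r$. On an orbit coming from infinity, $\mu\to-1$ and $\int\nu\,dt$ converges as $t\to-\infty$. Since $F\exp(\int\nu\,dt)$ is nondecreasing, $F$ has a limit as $t\to-\infty$. By Fatou's lemma this limit is zero for almost every orbit. This proves \eqref{bc2} and (ii).
\end{proof}

\section{Escape rate: equilibrium below the exobase}\label{s7}

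In this and the next section we work under the hypotheses of Theorem \ref{th2}(i). Constants may depend on $\theta$ and $\beta$, and $g$ is large. With $\gamma=\beta/10$, the last estimate in \eqref{unif1} gives
\begin{equation}\label{X}
\CX\le e^{-8\gamma g}.
\end{equation}
For $w\ge1000$ and $0<\eps\le1/2$, define the exceptional set
\[
\CB(r,w,\eps)=\{|v|\le w:\ |F-M|>\eps M\}.
\]
The following lemma, in which $r$ is fixed, enlarges the Maxwellian bulk and estimates the remainder.

\begin{lemma}\label{ext}
There is $c_0>0$ such that the following holds for $\CB=\CB(r,w,\eps)$.
\begin{itemize}
\item[(i)] If $|\CB|\le c_0$ and $w\le w'\le1.1w$, then $|\CB(r,w',C\eps)|\lesssim De^{w'^2/2}/(\eps n_r)^2$.
\item[(ii)] If $V\ge w$ and $|\CB|\le c_0V^{-4}$, then
\[
b(r):=\int_{\CB\cup\{|v|>w\}}(1+|v|)F\,dv\lesssim wn_r|\CB|+\frac{V^2D}{n_r}+\Big(V^2e^{-w^2/60}+\frac1V\Big)(\rho+m_2).
\]
\end{itemize}
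\end{lemma}

\begin{proof}
(i) Let $|v|\le1.1w$ and $|v_*|\le1$. By \eqref{arch}, each of $|v'|$, $|v'_*|$ exceeds $w$ with probability at most $0.18$. By \eqref{small}, for at least a third of the pairs $(v_*,\sigma)$ we have $|u|\ge1/2$, and $v_*,v',v'_*$ all lie in $\{|v|\le w\}\setminus\CB$. For these pairs $F_*=(1+O(\eps))M_*$, $F_*\gtrsim n_r$ and $F'F'_*=(1+O(\eps))MM_*$. By \eqref{elem}, $|FF_*-F'F'_*|\le\eps F'F'_*+2\fe(F'F'_*,FF_*)/\eps$. Dividing by $F_*$ and integrating, we find
\begin{equation}\label{pt}
|F-M|\lesssim\eps M+\frac\fd{\eps n_r}\qquad(|v|\le1.1w).
\end{equation}
Chebyshev's inequality gives (i).

(ii) The integral over $\CB$ is estimated by \eqref{pt} with $\eps=1/2$. The integral over $|v|>V$ is at most $2m_2/V$. For the rest, let $\CA$ be the set of collisions with
\[
w<|v|\le V,\qquad|v_*|\le1,\qquad w/4\le|v'_*-v_*|\le w/2,\qquad v_*,v'_*\notin\CB .
\]
By \eqref{arch} and \eqref{small}, $\fc(\CA)\gtrsim n_rV^{-2}\int_{w<|v|\le V}|v|F\,dv$. On $\CA$ we have $|v'_*|\ge w/5$ and $F'_*\le2M'_*$, so $\fc'(\CA)\lesssim n_re^{-w^2/60}(\rho+m_1)$. It remains to use $\fc(\CA)\lesssim\fc'(\CA)+D$.
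\end{proof}

From now on $w=\sqrt{\gamma g}$ and $\ell=\gamma/1000$.

\begin{proposition}\label{march}
There is $C_1$ such that $|\CB(r,w,C_1/g)|\le e^{-\gamma g/3}$ for almost every $r\le r_c+\ell$. The corresponding remainder $b$ satisfies
\begin{equation}\label{b}
\int_1^{r_c+\ell}\frac{b(r)}{n_r}\,dr\lesssim e^{-\ell g}.
\end{equation}
\end{proposition}

\begin{proof}
Call $s$ a \emph{level} if \eqref{A2} holds at $s$, if $U(s)\lesssim n_s$, and if $F(s,v)=(1+O(1/g))M$ for $v_r>0$, $|v|\le1.1w$, outside a set of measure $e^{-\gamma g}$. The surface $s=1$ is a level. Given a level $s\le r_c+\ell$, we prove the assertions on $I=[s,s+\ell]$ and find a new level in $[s+\ell/2,s+\ell]$. The constants grow at each step, but the number of steps is bounded independently of $g$.

We have $s\le2/(1-\theta)$, $\gamma\le(1-\theta)/10$ and $n_s\ge e^{-2\ell g}$. By \eqref{A2}, \eqref{hyd} and \eqref{X},
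\begin{equation}\label{lev}
\int_s^{2s}(\rho+m_2)\,dr\le g^C(1+n_s).
\end{equation}
Consider the segments which leave the sphere $r=s$ outwards with speed at most $1.1w$, until they return to it. They stay in $r\le2s$, so $\int\Lambda\,d\lambda\le g^C(1+n_s)$ by \eqref{lev}. Outside a set of $\lambda$-measure $g^Ce^{-\gamma g}$ they therefore satisfy
\[
F_0=(1+O(1/g))M,\qquad\Lambda\le e^{\gamma g}(1+n_s),\qquad\Delta\le e^{-7\gamma g}.
\]
On these segments $M\gtrsim n_se^{-0.61\gamma g}$, and hence $(1+\Lambda)\Delta\lesssim e^{-5\gamma g}M$. Lemma \ref{arc}(iii) gives $F=(1+O(1/g))M$ along them.

Let $r\in I$ and $|v|\le w$. Then $v_\perp^2<2gs/(r(r+s))$, which implies $L^2<2s^2E+2gs$. So the orbit of $(r,v)$ meets the sphere $r=s$, and its speed there is at most $(w^2+2g\ell)^{1/2}\le1.1w$. Thus $(r,v)$ lies on one of the segments considered. The set $\CB=\CB(r,w,C/g)$ therefore has $\int_\CB|v_r|\,dv\le g^Ce^{-\gamma g}$, which implies $|\CB|\le g^Ce^{-\gamma g/2}$.

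Apply Lemma \ref{ext}(ii) with $V=e^{5\ell g}$, for which $V^2e^{-w^2/60}\le1/V$. On $I$ we have $n_r\gtrsim e^{-3\ell g}(1+n_s)$. So \eqref{lev} and \eqref{X} give $\int_Ib/n_r\,dr\le e^{-\ell g}$. Hence there is $s'\in[s+\ell/2,s+\ell]$, outside any given null set, with $b(s')\le n_{s'}$ and $D(s')\le e^{-7\gamma g}$. The first inequality gives $U(s')\lesssim n_{s'}$. The second and Lemma \ref{ext}(i) show that $s'$ is a level.
\end{proof}

\section{Escape rate: Jeans' formula}\label{s8}

Let $\CJ_0=\Sigma_R\cap\{E>0,\ r_p\le r_c\}$, so that $\int_{\CJ_0}M\,d\lambda=\Phi_J$. We prove Theorem \ref{th2}(i) in the stronger form
\begin{equation}\label{dist}
\int_{\Sigma_R}|F-M\one_{\CJ_0}|\,d\lambda=o(\Phi_J).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix a small $\delta\in(0,\ell)$, and set $h=\delta/20$, $r_-=\max\{1,r_c-h\}$ and $r_+=r_c+h$. On $[r_-,r_+]$ we have $e^{-2hg}\le n_r\le e^{hg}$. Below, $C$ and $\lesssim$ do not depend on $\delta$, while $c$ and the terms $o(1)$ may.

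\smallskip
\noindent\underline{\it Step 1. The exosphere is thin.} By \eqref{b} there is a set of positive measure of $s\in[r_c+h/2,r_+]$ with $U(s)\lesssim n_s\le e^{-cg}$. For such $s$, \eqref{A2} gives $\tau(s)\le g^C$. Lemma \ref{inner} with $V=e^{\gamma g}$ then gives $\tau(s)-\tau(16s)\le e^{-cg}$. By \eqref{A1}, \eqref{A3} and \eqref{X},
\begin{equation}\label{thin}
\CK(r)\le e^{-cg}r^{-1/8}\qquad(r\ge r_+).
\end{equation}
By \eqref{avg}, Proposition \ref{far} applies with an exponentially small $a$ and with $r_0=r_1\in(r_+,r_++h)$. The choice $\xi=0$ gives
\begin{equation}\label{XJ}
\CX\lesssim\int_{\Sigma_R}G\,d\lambda\lesssim\Phi_J .
\end{equation}

Let $\CJ\subset\CJ_0$ consist of the orbits with $0<E<1/h$ which cross $r=r_-$ with $\mu\ge h$, that is, with $L^2\le(1-h^2)(2r_-^2E+2gr_-)$. Since $E\ge-g/R\ge-1/g$ on $\Sigma_R$, the formula $d\lambda=\pi\,dE\,d(L^2)$ gives
\[
\int_{\Sigma_R\setminus\CJ}G\,d\lambda\lesssim(h+1/g)\Phi_J .
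\]
We take $\xi=\log(1/h)\one_{\Sigma_R\setminus\CJ}$ in \eqref{dual} and obtain
\begin{equation}\label{off}
\int_{\Sigma_R\setminus\CJ}(F+M\one_{\CJ_0})\,d\lambda\lesssim\frac{\Phi_J}{\log(1/\delta)} .
\end{equation}

\noindent\underline{\it Step 2. The bulk extends almost to the escape energy.} Call $r\in[r_-,r_+]$ \emph{good} if $D(r)\le n_\infty e^{\delta g/4}$. By \eqref{XJ} the other radii in this interval have measure at most $Cge^{-\delta g/4}$. Let $w_\delta^2=2g/r-2\delta g$, which exceeds $w^2$. At a good radius,
\[
\frac{De^{w_\delta^2/2}}{n_r^2}\le\frac{e^{-3\delta g/4}}{n_r}\le e^{-0.65\delta g}.
\]
Starting from Proposition \ref{march}, we apply Lemma \ref{ext}(i) a bounded number of times. This gives $|\CB(r,w_\delta,C/g)|\le e^{-\delta g/2}$ with some $C\ge C_1$. The \emph{bulk} at a good radius is the set $\{|v|\le w_\delta\}\setminus\CB(r,w_\delta,C/g)$.

\smallskip
\noindent\underline{\it Step 3. The gain term on escaping orbits.} Follow an orbit of $\CJ$ outwards from $r_-$ to $R$. At a good radius let $\CG$ be the set of $(v_*,\sigma)$ for which $v_*,v',v'_*$ are all in the bulk. At every other radius let $\CG=\emptyset$. Put
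\[
\tilde\nu=\int_\CG|u|M_*\,d\sigma dv_*,\qquad\nu_b=\int_{\CG^c}|u|F_*\,d\sigma dv_* .
\]
At a good radius, $|u|^2=(1+o(1))2g/r$ for $|v_*|\le g^{1/4}$. By \eqref{arch}, each of $|v'|$, $|v'_*|$ then exceeds $w_\delta$ with probability at most $C\delta$. Together with \eqref{small} this gives $\int_{\CG^c}|u|M_*\lesssim\delta|v|n_r$, and so $\tilde\nu\gtrsim|v|n_r$. The velocities $v_*$ outside the bulk contribute at most $|v|b(r)$ to $\nu_b$. Hence, along the whole segment,
\[
\nu_b\le C\delta\tilde\nu+\nu_0,\qquad\nu_0=\begin{cases}C|v|\big(b(r)+n_r\one_{r\text{ not good}}\big),&r\le r_+,\\ |v|\kappa(r),&r>r_+.\end{cases}
\]
Since $\mu\ge h$ on the segment, \eqref{b}, \eqref{thin} and Step 2 give $\int\nu_0\,dt=o(1)$.

On $\CG$ we have $F'F'_*-FF_*=M_*(M-F)+O(1/g)M_*(M+F)$. On $\CG^c$ we use \eqref{elem} with $K=\delta^{-1/2}$. Thus $y=|F-M|/M$ satisfies
\[
Ty\le-\tilde\nu y+(C\sqrt\delta\,\tilde\nu+K\nu_0)(1+y)+\frac{2\fd}{M\log K}.
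\]
For $C\sqrt\delta\le1/2$, Gronwall's inequality for $(y-2C\sqrt\delta)_+$ gives, on $\CJ$,
\begin{equation}\label{fin}
|F-M|\lesssim(\sqrt\delta+o(1))M+\frac\Delta{\log(1/\delta)}+e^{-\frac12\int\tilde\nu\,dt}\,|F-M|\big|_{r=r_-}.
\end{equation}
If $r_-=1$, the last term vanishes by \eqref{bc1}. Otherwise $n_r\ge e^{cg}$ on $[r_-,r_c-h/2]$, and so $\int\tilde\nu\,dt\ge e^{cg}$ after decreasing $c$. By \eqref{hyd} and \eqref{main1}, the flux of $F+M$ through $r_-$ along the orbits of $\CJ$ is at most $e^{Cg}$. So in both cases the last term in \eqref{fin} has integral $o(\Phi_J)$.

We integrate \eqref{fin} over $\CJ$ and use \eqref{XJ} and \eqref{off}. The left side of \eqref{dist} is then at most $(C/\log(1/\delta)+o(1))\Phi_J$. Letting $g\to\infty$ and then $\delta\to0$ proves \eqref{dist} and part (i).

\smallskip
\noindent\underline{\it Step 4. Parts (ii) and (iii).} If $\theta\le\theta_0$ with $\theta_0$ small, \eqref{main1} gives $\Phi\le e^{-g/2}$ for large $g$. So (iii) follows from (i) and Theorem \ref{th1}(ii).

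For (ii) we use the last statement of Lemma \ref{approx} and let $k\to\infty$ and $\alpha\to0$ as in Section \ref{s6}, along subsequences on which the parameter $t$ converges. We obtain an admissible solution with surface density $n(t)=(1-t)n+t/g$, where
\begin{equation}\label{t}
t=\min\{1,(2e^{\beta g}\Phi-1)_+\}.
\end{equation}
If $t=1$, then $\Phi\ge e^{-\beta g}$, which contradicts \eqref{main1} for the density $1/g$. So $t<1$ and $\Phi<e^{-\beta g}$. Part (i) now gives $\Phi\lesssim ge^{-(1-\theta)g}$. For large $g$ this forces $t=0$, so the surface density is $n$. Theorem \ref{th1}(ii) provides the solution of the exterior problem.
\end{proof}

\section{Appendix}

We construct the approximate solutions used in Sections \ref{s6} and \ref{s8}. We need the smoothing property of the gain term found by Lions \cite{L}, in the form of Bouchut-Desvillettes \cite{BD}: for hard spheres, $Q^+(f,f)$ is bounded in $H^1(\R^3)$ when $f$ ranges over functions dominated by a fixed Gaussian. For $k\ge2$ let
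\[
\tilde F=\min\{F,kM\},\qquad H_k(F)=\int_M^F\log\min\{s/M,k\}\,ds\ge0 .
\]

\begin{lemma}\label{approx}
Let $0<\alpha\le1/R$ and $k\ge2$. The equation $TF+\alpha F=Q(\tilde F,\tilde F)$, with the boundary conditions of the shell problem, has a nonnegative mild solution dominated by a Gaussian. With $\fc$ and $\CD$ computed from $\tilde F$, it satisfies \eqref{hyd}, \eqref{green}, $\int_{\Sigma_1\cup\Sigma_R}|v|^2F\,d\lambda\lesssim n$, and
\begin{equation}\label{entk}
\frac\CD4+\int_{\Sigma_1}H_k(F)\,d\lambda+\int_{\Sigma_R}(H_k(F)-M)\,d\lambda+\alpha\int F\log^+\frac{\tilde F}M\,d\Gamma\le\alpha\int M\,d\Gamma .
\end{equation}
Given $\beta>0$, there is also such a solution whose surface density is $n(t)=(1-t)n+t/g$, where $t$ and its flux $\Phi$ satisfy \eqref{t}.
\end{lemma}

For these solutions $\CX$ is defined with $H_k$ in place of $H$.

\begin{proof}
Let $\nu_M=\int|u|M_*\,dv_*$. Consider the closed convex set of pairs $(a,b)$ with $0\le a\le k\nu_M$ and $0\le b\le k^2\nu_MM$, in $L^1(Md\Gamma)\times L^1(d\Gamma)$. For such a pair, solve
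\[
TF+\alpha F+a\tilde F=b
\]
along each arc with the given inflow value. On closed orbits take the periodic solution, which exists and is unique because $\alpha>0$. The speed varies by at most $\sqrt{2g}$ along an arc. Hence $0\le F\le C(1+|v|)M$, with $C$ depending on the parameters. Since $\tilde F$ is nondecreasing in $F$, two solutions satisfy
\[
\alpha\int|F-\bar F|\,d\Gamma+\int_{\Sigma_R}|F-\bar F|\,d\lambda\le\int\big(|b-\bar b|+kM|a-\bar a|\big)\,d\Gamma .
\]
Thus $(a,b)\mapsto(\nu(\tilde F),Q^+(\tilde F,\tilde F))$ maps the set continuously into itself.

The map is compact. Indeed, $T\tilde F=\one_{F<kM}TF$ is uniformly bounded. So the averages of $\tilde F$ against functions in $C_c^\infty(\{v_r\ne0\})$ are uniformly Lipschitz in $r$. Any sequence therefore has a subsequence along which $\tilde F(r,\cdot)$ converges weakly for almost every $r$. Then $\nu(\tilde F)$ converges pointwise. The gain term converges weakly in $v$, and strongly by the $H^1$ bound. Dominated convergence gives convergence in the norm of the space.

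Schauder's theorem provides a fixed point. For the last statement we add the variable $t\in[0,1]$, build $M$ from $n(t)$, and map $t$ to the right side of \eqref{t}. The convex set is then defined with the largest value of $n(t)$, and the argument is unchanged.

Integration along arcs gives \eqref{green}, also for test functions of polynomial growth. The choice $\vp=E+g\ge|v|^2/2$ bounds the boundary integral of $|v|^2F$. The conservation of mass and momentum in collisions gives
\[
(r^2j)'=-\alpha r^2\rho,\qquad(r^2P)'=rP_\perp-g\rho-\alpha r^2j .
\]
The first identity implies $r^2j\le n$. Integrating the second from $r$ to $R$ then gives \eqref{hyd}.

Finally, multiply the equation by $\log\max\{\tilde F/M,\epsilon\}$, integrate, and let $\epsilon\to0$. By monotone convergence $Q^+|\log(\tilde F/M)|$ is integrable, and the usual symmetrization gives $\int Q\log(\tilde F/M)\,d\Gamma=-\CD/4$. We have $H_k(M)=0$, $H_k(0)=M$, and $F\log(\tilde F/M)\ge F\log^+(\tilde F/M)-M$. This proves \eqref{entk}.
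\end{proof}

\end{document}
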